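\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \D {\mathbb D}
\def \B {\mathbb B}
\def \T {\mathbb T}
\def \P {\mathbb P}
\def \G {\mathcal G}
\def \Y {\mathcal Y}
\def \Net {\mathcal N}
\def \dur {\mathsf{dur}}

\numberwithin{equation}{section}

\title[Diffeomorphisms uncorrelated to the M\"obius function]{Positive entropy diffeomorphisms uncorrelated to the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every closed manifold of dimension at least three is shown to carry $C^\infty$ diffeomorphisms of arbitrarily large topological entropy which are uniformly uncorrelated to the M\"obius function. Thus the converse of Sarnak's conjecture fails for smooth systems, which answers a question of Ferenczi, Ku{\l}aga-Przymus and Lema\'nczyk. The dimension is optimal, since on surfaces the converse is known to hold. The M\"obius function may be replaced by any bounded aperiodic sequence, and a single diffeomorphism serves all aperiodic multiplicative functions bounded by one. We also obtain a volume preserving example on the six-dimensional torus.
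\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $y=(y_t)_{t\ge1}$ denotes a sequence with values in the closed unit disc $\D\subset\mathbb C$. It is called \emph{aperiodic} if
$$
\lim_n\frac1n\sum_{t=1}^n y_{at+b}=0\qquad\text{for all integers }a\ge1,\ b\ge0.
$$
The principal example is the M\"obius function $\mu$, whose aperiodicity is a form of the prime number theorem in arithmetic progressions. The Liouville function is another one. Both are \emph{multiplicative}: $y_1=1$ and $y_{st}=y_sy_t$ for coprime $s,t$.

\begin{defn}
A continuous map $F$ of a compact metric space $M$ is \emph{uncorrelated} to $y$ if
$$
\frac1n\sum_{t=1}^nf(F^tz)\,y_t\longrightarrow0
$$
for all $f\in C(M)$ and $z\in M$. It is \emph{uniformly uncorrelated} to $y$ if, for each $f$, the convergence is uniform in $z$.
\end{defn}

Sarnak's conjecture \cite{S} predicts that zero topological entropy forces uncorrelation to $\mu$. If the converse held as well, then $\mu$ would detect entropy. Among all topological systems it does not. Sarnak attributes an unpublished counterexample to Bourgain, and Downarowicz and Serafin \cite{DS1} built, for every real aperiodic $y$, subshifts of almost full entropy uncorrelated to $y$. In \cite{DS2} they made these subshifts strictly ergodic and observed that the uncorrelation is uniform.

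For smooth systems the evidence pointed the other way. Using Katok's horseshoes \cite{K80}, Karagulyan \cite{Kar} proved that every $C^{1+\alpha}$ diffeomorphism of a closed surface with positive entropy correlates with $\mu$. Ferenczi, Ku{\l}aga-Przymus and Lema\'nczyk then asked the following in their survey \cite{FKL}.

\begin{que}
Can a diffeomorphism of a compact manifold have positive entropy and be uncorrelated to $\mu$?
\end{que}

We show that it can, and we determine the closed manifolds on which this happens: they are exactly those of dimension at least three (Theorem \ref{main} and Corollary \ref{dim}). Our diffeomorphisms are of class $C^\infty$, their entropy is as large as we please, and the uncorrelation is uniform. The construction applies to any aperiodic sequence, and even to large families of sequences at once. In particular, one diffeomorphism is uniformly uncorrelated to \emph{all} aperiodic multiplicative functions with values in $\D$.

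Let us explain where the difficulty lies. Lin and Tian \cite{LT} recently embedded subshifts in diffeomorphisms in such a way that all other ergodic measures sit at fixed points. They place the subshift in a horseshoe and let an extra coordinate, say $c$, drift upward whenever the orbit strays from the subshift. We use the same kind of drift. However, correlation with $y$ is a property of individual orbits, and invariant measures do not control it. An orbit starting below the level $c=0$ can afford infinitely many small mistakes, so it may approach the subshift while jumping again and again from one of its orbits to another. This obstacle cannot be removed by a better choice of the subshift: if $y$ is generic for a Bernoulli measure, then no positive entropy system is uncorrelated to $y$ on such ``moving orbits'', in the sense of the strong MOMO property \cite{AKLR}.

The new ingredient is a mechanism which makes the allowance for mistakes decay almost exponentially in time. At prescribed moments the orbit crosses a slow corridor, in which $c$ is first expanded by a huge factor and then contracted by exactly the same factor. Only orbits with tiny $c$ survive.\footnote{Slowing down orbits near a singular set goes back to Katok \cite{K79}. The balance of expansion and contraction along a slow passage is the entry--exit phenomenon known from slow--fast systems.} Counters written in the itinerary make it a detectable mistake to skip a crossing. Thus each crossing bounds $c$, this bound excludes mistakes on a longer scale, and their absence forces a still slower crossing. As a result, an orbit which remains chaotic up to time $n$ obeys the rules of the subshift on windows of length $n^{1-o(1)}$. The rules themselves come from the block counting method of \cite{DS1,DS2}, adapted to such windows.
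\medskip

As a byproduct, with the help of a mirror symmetric plug in the manner of Wilson \cite{W}, we get a volume preserving example on $\T^6$ (Theorem \ref{vol}). Its topological entropy is positive, but it is carried by a set of volume zero. We do not know whether there are examples in which the volume itself has positive entropy, nor whether there are real-analytic ones.

\section{Preliminaries}
The families of sequences which we can treat simultaneously are the following.

\begin{defn}\label{thin}
A family $\Y$ of sequences is \emph{thin} if for every $\epsilon>0$ there are $\theta<1$ and sets $\Net_n\subset\D^n$, with $\#\Net_n\le\exp(n^\theta)$ for large $n$, having this property: for each $y\in\Y$ and each sufficiently large $n$ (depending on $y$), some $Y\in\Net_n$ satisfies $\sum_{t=1}^n|y_t-Y_t|\le\epsilon n$.
\end{defn}

Every countable family is thin: let $\Net_n$ consist of the initial blocks of its first $n$ members.

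\begin{lem}\label{mult}
The family of all multiplicative functions with values in $\D$ is thin.
\end{lem}
\begin{proof}
By Mertens' theorem, the sum of the reciprocals of the prime powers in $(n^{1-\delta},n]$ tends to $-\log(1-\delta)$. Choose $\delta>0$ making this limit smaller than $\frac\epsilon2$. Given $y$, let $Y$ be a multiplicative function which vanishes at the prime powers above $n^{1-\delta}$, and at each smaller prime power takes a value in $\D\cap\frac1n\Z[i]$ within $\frac2n$ of the value of $y$. For large $n$ there are at most $(2n+1)^{2n^{1-\delta}}\le\exp(n^{1-\delta/2})$ possibilities for $Y$. Fewer than $\frac\epsilon2n$ integers $t\le n$ are divisible by a prime power above $n^{1-\delta}$, and for them $|y_t-Y_t|\le1$. For all other $t\le n$ we have $|y_t-Y_t|\le\frac2n\log_2n$.
\end{proof}

Aperiodicity will enter only through the next lemma.

\begin{lem}\label{abel}
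Let $y$ be aperiodic and let $P$ and $V$ be fixed. Then $\sum_{t\in I}a_ty_t=o(n)$, uniformly over all intervals $I\subset[1,n]$ and all sequences $(a_t)$ bounded by $1$ which either are $P$-periodic or have total variation at most $V$ on $I$.
\end{lem}
\begin{proof}
The sums of $y$ over the intersections of subintervals of $[1,n]$ with residue classes modulo $P$ are uniformly $o(n)$. This settles the first case. The second follows from the case $P=1$ by summation by parts.
\end{proof}

Hoeffding's inequality \cite[Theorem 2]{Ho}, applied to real and imaginary parts, shows that independent complex random variables $\mathsf X_1,\dots,\mathsf X_J$ with mean zero and modulus at most $2$ satisfy
\begin{equation}\label{hoef}
\P\{|\mathsf X_1+\dots+\mathsf X_J|>\epsilon J\}\le4\exp(-\epsilon^2J/16).
\end{equation}

Finally, we need the disc theorem \cite[Chapter 8, Section 3]{Hi}. The form below follows by applying it to small smooth convex neighborhoods of the sets $K_i$.

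\begin{thm}\label{disc}
Let $K_1,\dots,K_r$ be disjoint compact convex subsets of $\R^m$, $m\ge2$, and let $\phi_1,\dots,\phi_r$ be orientation preserving diffeomorphisms of $\R^m$ such that the sets $\phi_i(K_i)$ are disjoint. Then there is a compactly supported smooth isotopy from the identity to a diffeomorphism which equals $\phi_i$ on $K_i$ for each $i$.
\end{thm}

\section{The main result}

\begin{thm}\label{main}
Let $\Y$ be a thin family, $M$ a closed smooth manifold of dimension $d\ge3$, and $h>0$. There is a $C^\infty$ diffeomorphism $F$ of $M$, isotopic to the identity and supported in a ball, with topological entropy at least $h$, such that $F$ and $F^{-1}$ are uniformly uncorrelated to every aperiodic $y\in\Y$.
\end{thm}

Diffeomorphisms in dimension one have zero entropy, and surfaces are covered by Karagulyan's theorem. So, taking $\Y=\{\mu\}$, we obtain:

\begin{cor}\label{dim}
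A closed manifold carries a $C^\infty$ diffeomorphism of positive entropy uncorrelated to $\mu$ if and only if its dimension is at least three.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
In Steps 1--3 we set up the symbolic rules, in Steps 4 and 5 we build $F$ and estimate its entropy, and in Steps 6--8 we examine an arbitrary orbit.
\medskip

\noindent\emph{Step 1. Patterns.}
Choose an integer $q$ with $\frac1{10}\log\frac q2\ge h$. Our alphabet is $\{0,1,\dots,q+1\}$. We call $0$ and $1$ \emph{control letters}, and the remaining $q$ symbols \emph{data letters}. A \emph{run} in a word is a maximal subword made of control letters. The \emph{depth} of a letter in a word is the number of consecutive control letters beginning with it, so data letters have depth $0$. Put
$$
N_k=5(k!)^2,\qquad \rho_k=(k+1)^2-1,\qquad k_0=100,
$$
$$
m_j=5\ \ (0\le j<k_0),\qquad m_{k_0}=N_{k_0}-5(k_0-1),\qquad m_j=N_j-N_{j-1}\ \ (j>k_0).
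$$
A letter of depth $j$ has \emph{duration} $m_j$, and the duration $\dur(\omega)$ of a word is the sum of the durations of its letters. It will be the time our diffeomorphism needs to read $\omega$. A run of length $j$ has duration at most $N_j$, with equality if $j\ge k_0$.

For $k\ge k_0$ we have $N_{k+6}/N_{k+1}\le2^k$. For $\tau\in N_{k+1}\Z$ let the \emph{counter} $C_k(\tau)\in\{0,1\}^k$ be the binary expansion of the remainder of $\tau/N_{k+1}$ modulo $N_{k+6}/N_{k+1}$. Let $\square$ be a blank, treated as a data letter. For $k\ge k_0$ and $\tau\in N_k\Z$ we define the \emph{pattern} $W_k(\tau)$ of order $k$ and \emph{phase} $\tau$ as follows: $W_{k_0}(\tau)$ consists of $(k_0!)^2$ blanks, and
$$
W_{k+1}(\tau)=W_k(\tau)\,C_k(\tau)\,W_k(\tau+2N_k)\,W_k(\tau+3N_k)\cdots W_k(\tau+N_{k+1}-N_k).
$$
So a pattern of order $k+1$ fills $(k+1)^2$ time slots of length $N_k$. The second slot holds the counter, and the other $\rho_k$ hold patterns of order $k$. The following properties are immediate by induction.
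\begin{enumerate}
\item[(W1)] $W_k(\tau)$ has duration $N_k$, and it begins and ends with a blank. The positions of its blanks do not depend on $\tau$. Their number $\nu_k$ satisfies $\nu_{k+1}=\rho_k\nu_k$.
\item[(W2)] $W_k(\tau)$ depends only on $\tau$ modulo $N_{k+5}$. If $k>k_0$, it determines this residue, and it contains exactly one run of length $k-1$.
\item[(W3)] For $l>k$, $W_l(\tau)$ is a concatenation of patterns of order $k$ (its \emph{$k$-components}) and of runs of length at least $k$, no two runs being adjacent. If the reading starts at time $\tau$, then each component starts at the time equal to its phase. A component with phase $\tau'$, other than the last one, is followed by a run of length $j\ge k$ if and only if $\tau'+N_k\equiv N_j\pmod{N_{j+1}}$.
\item[(W4)] The $k$-components take up a fraction at least $\prod_{j\ge k}(1-\frac1{(j+1)^2})=\frac k{k+1}$ of the duration of $W_l(\tau)$. In particular, $\nu_l\ge\frac1{10}N_l$.
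\end{enumerate}
\medskip

\noindent\emph{Step 2. Filling the blanks.}
We define inductively families $\G_l$ of words of $\nu_l$ data letters. The family $\G_{k_0}$ consists of all such words, and $\G_l\subset(\G_{l-1})^{\rho_{l-1}}$. An \emph{$l$-block} with phase $\tau$ is a word $W_l(\tau)[D]$ obtained by writing some $D\in\G_l$ into the blanks. Its $k$-components are then $k$-blocks.

For $k\ge k_0$ let $\Net_{k,n}$ be the sets given by Definition \ref{thin} for $\epsilon=\frac1k$, enlarged by the reversals of their elements, and let $\theta_k$ be the corresponding exponent. A \emph{$k$-test function} $\Phi$ assigns to each $k$-block $B$ a vector $(\Phi(B)_i)_{0\le i<N_k}$ with entries in $[-1,1]\cap\frac1k\Z$. We write $\overline\Phi(\tau)$ for the average of $\Phi(W_k(\tau)[D])$ over $D\in\G_k$. Thresholds $l_k\ge k+5$ will be fixed in Lemma \ref{count}. We say that $D\in(\G_{l-1})^{\rho_{l-1}}$ \emph{passes the test} if the following holds.
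\begin{enumerate}
\item[(R)] For every $k$ with $l_k\le l$, every $k$-test function $\Phi$, and every subblock $(Y_0,\dots,Y_{N_l-1})$ of an element of $\Net_{k,n}$ with $N_{l+4}\le n<N_{l+5}$, we have
$$
\Bigl|\sum_\tau\sum_{i=0}^{N_k-1}\bigl(\Phi(B_\tau)_i-\overline\Phi(\tau)_i\bigr)Y_{\tau+i}\Bigr|\le\frac8kN_l,
$$
where $B_\tau$ ranges over the $k$-components of $W_l(0)[D]$ and $\tau$ is its phase.
\end{enumerate}
Let $\G_l$ consist of those $D\in(\G_{l-1})^{\rho_{l-1}}$ which pass the test, possibly after a replacement of the first of their $\rho_{l-1}$ factors. A replacement changes the sum in (R) by at most $2N_{l-1}\le\frac1kN_l$. Hence all members of $\G_l$ satisfy (R) with $\frac9k$ in place of $\frac8k$. By (W2), and since $l\ge k+5$, this remains true if $W_l(0)$ is replaced by a pattern with another phase and time is counted from its beginning.

The conditioning argument in the next proof is taken from \cite{DS2}.

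\begin{lem}\label{count}
The thresholds can be chosen so that $\#\G_l\ge\frac12(\#\G_{l-1})^{\rho_{l-1}}$ for all $l>k_0$.
\end{lem}
\begin{proof}
Assume the inequality for all orders below $l$, and fix $k$, $\Phi$ and $Y$ as in (R). Let $J\ge N_l/(2N_k)$ be the number of $k$-components of $W_l(0)$. For $D$ uniformly distributed in $(\G_k)^J$, the inner sums in (R), divided by $N_k$, are independent, have mean zero and are bounded by $2$. By \eqref{hoef}, the inequality in (R) fails with probability at most $4e^{-4J/k^2}$.

The total number of $j$-components with $k<j<l$ is at most $2J/\rho_k\le2J/k^2$. By the inductive assumption, the subset $(\G_{l-1})^{\rho_{l-1}}$ of $(\G_k)^J$ has probability at least $2^{-2J/k^2}$. So the conditional probability of failure on this subset is at most $4e^{-2J/k^2}$. The number of $k$-test functions is bounded by some $\Lambda_k$ depending only on $k$ and $q$. Thus, for large $l$, failure for the given $k$ and some $\Phi$ and $Y$ has conditional probability at most
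$$
\Lambda_k\cdot2N_{l+5}^2\exp\bigl(N_{l+5}^{\theta_k}\bigr)\cdot4\exp\Bigl(-\frac{N_l}{k^2N_k}\Bigr).
$$
Since $N_{l+5}=N_l^{1+o(1)}$ and $\theta_k<1$, this tends to zero as $l\to\infty$. The bound does not involve the families $\G_j$, so we may choose $l_k$ in advance to make it smaller than $2^{-k}$ for all $l\ge l_k$. Summing over $k$ completes the induction.
\end{proof}

By the lemma and (W4),
\begin{equation}\label{growth}
\log\#\G_l\ge\nu_l\Bigl(\log q-\log2\sum_{j>k_0}\frac1{\nu_j}\Bigr)\ge\frac{N_l}{10}\log\frac q2\ge hN_l.
\end{equation}
\medskip

\noindent\emph{Step 3. Local rules.}
A word is \emph{admissible} if it occurs in a block with phase $0$. Since first factors are unrestricted, every $l$-block with phase $0$ is a prefix of an $(l+1)$-block with phase $0$. So an admissible word occurs in blocks of all large orders. A word is \emph{$L$-admissible} if all its subwords of length at most $L$ are admissible. The counters make such words rigid on a scale much longer than $L$.

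\begin{lem}\label{chain}
Let $k>k_0$. Suppose that $\omega$ is $N_{k+1}$-admissible, ends with a data letter, and has no run longer than $k+4$. Then
$$
\omega=\omega'\,B_1\Gamma_1B_2\cdots\Gamma_{r-1}B_r\,\omega''\qquad(r\ge0),
$$
where:
\begin{enumerate}
\item[(a)] each of $\omega'$, $\omega''$ is made of at most one run and of a word of duration at most $N_k$;
\item[(b)] $B_i$ is a $k$-block with phase $\tau_i$, the word $\Gamma_i$ is empty or is a run of length at least $k$, and $\tau_{i+1}=\tau_i+\dur(B_i\Gamma_i)$;
\item[(c)] for $k\le j\le k+4$, $\Gamma_i$ has length $j$ if and only if $\tau_i+N_k\equiv N_j\pmod{N_{j+1}}$.
\end{enumerate}
If, moreover, $\omega$ has no run longer than $k+2$, then $\dur(\omega)\le2N_{k+4}$.
\end{lem}
\begin{proof}
In a block of high order, every occurrence of a $k$-block is a $k$-component, because its position is fixed by its run of length $k-1$. Let $\ell\le N_k$ be the length of the $k$-blocks. By (W3), an admissible word containing no $k$-block is a subword of a word of the form (proper suffix of a $k$-block)(run)(proper prefix of a $k$-block), where the run may be absent. If it has no run longer than $k+4$, its length is at most $2\ell+k+2\le N_{k+1}-2$. Hence every subword of $\omega$ containing no $k$-block obeys the same bound on the length.

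Let $B_1,\dots,B_r$ be the successive occurrences of $k$-blocks in $\omega$. If $r=0$, then $\omega$ is admissible and (a) is clear. Otherwise, the part of $\omega$ up to the end of $B_1$, the part from the beginning of $B_r$ on, and each part from the beginning of $B_i$ to the end of $B_{i+1}$ have length at most $N_{k+1}$. So they are admissible. This gives (a), and it shows that $B_i$ and $B_{i+1}$ are consecutive components of some block of high order. By (W3), the assertions (b) and (c) hold for this pair with the phases it has in that block. By (W2) these phases are determined modulo $N_{k+5}$, and (c) depends only on this residue. Thus we can pick any phase $\tau_1$ of $B_1$ and define the other $\tau_i$ by (b).

Suppose now that no run is longer than $k+2$, and that the interval $(\tau_1,\tau_r+N_k)$ contains a time $\sigma\equiv N_{k+3}\pmod{N_{k+4}}$. As a multiple of $N_k$, it is not interior to the time interval of any $B_i$. A run $\Gamma_i$ of length $j\le k+2$ occupies the times $[N_j,2N_j]$ modulo $N_{j+1}$, and none of them is a multiple of $N_{k+3}$. So $\sigma=\tau_i+N_k$ with $\Gamma_i$ empty, contrary to (c). Therefore $\dur(\omega)\le N_{k+4}+2(N_k+N_{k+2})\le2N_{k+4}$.
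\end{proof}
\medskip

\noindent\emph{Step 4. The diffeomorphism.}
We identify an open ball in $M$ with $\R^d$ and construct $F$ with compact support there. Points are written as $(x,c)$, where $c\in\R$ and $x=(s,u,w)\in\R\times\R\times\R^{d-3}$. Let $\B$ be the closed unit ball of $\R^{d-3}$. For $d=3$ the coordinate $w$ is absent. All cut-off functions below are smooth and take values in $[0,1]$.

Put $\lambda=6(q+2)$ and $E_a(u)=\lambda u-3a$ for each letter $a$. For $\omega=a_1\dots a_L$ let $E_\omega=E_{a_L}\circ\dots\circ E_{a_1}$, and call $I_\omega=E_\omega^{-1}([-1,1])$ a \emph{cylinder of length $L$}. The intervals $I_a$ lie in $[-\frac12,\frac12]$ and are $\frac1\lambda$ apart, so distinct cylinders of equal length are disjoint. Take a cut-off $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For a set $\mathcal W$ of words put
$$
P_L^{\mathcal W}=1-\sum_{\omega\in\mathcal W,\ |\omega|=L}\chi\circ E_\omega .
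$$
This function takes values in $[0,1]$ and equals $1$ outside the cylinders $I_\omega$ of the words in the sum. It vanishes on $I_{\omega a}$ for each such $\omega$ and each letter $a$. Its $r$th derivative is $O_r(\lambda^{rL})$. We use it twice, for the set $\mathrm{adm}$ of admissible words and for the set $\mathrm{con}$ of words made of control letters.

First, the \emph{penalty}
$$
p=\frac1{e-1}\sum_{L\ge1}\frac1{L!}P_L^{\mathrm{adm}}
$$
is $C^\infty$ and takes values in $[0,1]$. It equals $1$ outside $\bigcup_aI_a$, and it is at least $\frac1{2L!}$ outside the admissible cylinders of length $L$.

Next, take a cut-off $\kappa$ supported in $(\frac12,\frac52)$ and equal to $1$ on $[1,2]$. For $v\in(0,1]$ put
$$
\Theta(v)=\int_0^3\frac{ds}{1-\kappa(s)+\kappa(s)v}.
$$
This function is continuous and strictly decreasing, $\Theta(1)=3$, and $\frac1v\le\Theta(v)\le\frac3v$. Define $v_j$ by $\Theta(v_j)=m_j-2$. Then $1=v_0\ge v_1\ge\cdots$ and $v_j\le6/N_j$ for $j\ge k_0$. Since $N_j$ grows faster than any exponential, the \emph{speed}
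$$
v=\sum_{L\ge1}(v_{L-1}-v_L)P_L^{\mathrm{con}}
$$
is a $C^\infty$ function of $u$. It vanishes if $u$ lies in control cylinders of all lengths. If the longest control cylinder containing $u$ has length $j\ge1$, then
\begin{equation}\label{speed}
v_j\le v(u)\le v_{j-1}.
\end{equation}
If $u\in I_{\omega a}$, where $\omega\in\mathrm{con}$ has length $j\ge0$ and $a$ is a data letter, then $v(u)=v_j$.

Let $\varphi^t$ be the flow on $\R^{d-1}$ given by $\dot s=1-\kappa(s)+\kappa(s)v(u)$, with $u$ and $w$ constant. Define the \emph{corridor} $K$, the \emph{gates} $Q_a$ and the \emph{entrance} $H\subset K$ by
$$
K=[-1,3]\times[-1,1]\times\B,\qquad Q_a=[\tfrac{13}4,\tfrac{15}4]\times I_a\times\B,\qquad H=[-\tfrac58,-\tfrac38]\times[-1,1]\times\tfrac12\B,
$$
and let $Q=\bigcup_aQ_a$. We want a diffeomorphism $T$ of $\R^{d-1}$ such that
$$
T=\varphi^1\ \text{ on }K,\qquad
T(s,u,w)=\Bigl(-\tfrac12+\tfrac1\lambda\bigl(\tfrac34a+s-\tfrac72\bigr),\ E_a(u),\ \tfrac w\lambda\Bigr)\ \text{ on }Q_a.
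$$
The sets $T(Q_a)$ are disjoint subsets of $H$, and $T(K)=[0,4]\times[-1,1]\times\B$ misses $H$. So Theorem \ref{disc} provides such a $T$, together with a smooth family $(T_c)_{c\in\R}$ of diffeomorphisms, all supported in one closed ball $\Omega\supset K\cup Q$, with $T_c=T$ for $|c|\le1$ and $T_c=\mathrm{id}$ for $|c|\ge2$. We will not need to know anything about $T$ outside $K\cup Q$.

\begin{lem}\label{read}
Let $\omega$ end with a data letter, and let $x\in H$ have its $u$-coordinate in $I_\omega$. Then the $T$-orbit of $x$ reads $\omega$: for each successive letter $a$ it crosses $K$, visits $Q_a$ and returns to $H$, and this takes a number of steps equal to the duration of that letter. If $\omega$ is a $k$-block, the mean distance between two such orbits during the first $N_k$ steps is at most $\epsilon_k$, where $\epsilon_k\to0$.
\end{lem}
\begin{proof}
If the first letter $a$ has depth $j$, then $v(u)=v_j$, and the flow needs time $m_j-2$ to get from $s=0$ to $s=3$. Hence $T^tx\in K$ for $0\le t\le m_j-2$, and $T^{m_j-1}x=(s+4,u,w)\in Q_a$. The next point lies in $H$, and we continue by induction.

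Consider two orbits reading the same word of length $\ell$. When they start the $i$th letter, their coordinates $s$ and $w$ differ by at most $\lambda^{1-i}$, and their coordinates $u$ by at most $2\lambda^{i-1-\ell}$. These bounds persist in the corridor. Indeed, the two $s$-coordinates solve the same equation, with speed at most $1$, and with a time lag equal to their initial difference. For $k>j$, a $k$-block begins and ends with a $j$-block, and each of these has more than $j$ letters. So the mean distance is $O(\lambda^{-j}+N_j/N_k)$ for every $j$ with $k_0\le j<k$.
\end{proof}

It remains to define the motion of $c$. Take a cut-off $b(u,w)$ supported in the interior of $[-1,1]\times\B$ and equal to $1$ on $[-\frac12,\frac12]\times\frac12\B$. Take a cut-off $\kappa_1$ supported in $(-1,3)$ and equal to $1$ on $[-\frac34,\frac{11}4]$, and a cut-off $\kappa_2$ supported in $(\frac{13}4,\frac{15}4)$ and equal to $1$ on $[\frac{27}8,\frac{29}8]$. Put
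$$
g(x)=1-b(u,w)\bigl[\kappa_1(s)+\kappa_2(s)(1-p(u))\bigr].
$$
Then $0\le g\le1$, $g=1$ outside $K\cup Q$, and $g\ge p(u)$ on $Q$. So for $x\notin K$ and every $L$ we have
\begin{equation}\label{fine}
g(x)\ge\tfrac1{2L!},\ \text{ unless $x\in Q$ and $u$ lies in an admissible cylinder of length $L$.}
\end{equation}

Let $A_0(s)$ be a small positive multiple of $\exp\bigl(-\frac1{(s-1)(2-s)}\bigr)$ on $(1,2)$, and zero elsewhere. Its derivative has finitely many intervals of monotonicity. Writing $s(t)$ for the first coordinate of $\varphi^tx$, put
$$
\beta(x)=b(u,w)\int_0^1A_0'(s(t))\,dt,\qquad A(x)=\frac{b(u,w)A_0(s)}{v(u)}.
$$
The function $\beta$ is smooth and supported in $K$. The nonnegative, unbounded function $A$ is considered only at points of $K$ with $v(u)>0$, and outside $K$, where we set $A=0$. At all these points
\begin{equation}\label{cob}
\beta(x)=A(Tx)-A(x).
\end{equation}
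For $x\in K$ this holds because $\dot s=v(u)$ on the support of $A_0$. For $x\notin K$ all three terms vanish, because $Tx\notin T(K)$.

Take compactly supported cut-offs $\chi_1(x)$, equal to $1$ on $\Omega$, and $\chi_2(c)$, equal to $1$ on $[-2,2]$. Put
\begin{equation}\label{psi}
\psi_x(c)=c+\chi_1(x)\chi_2(c)\bigl[(e^{\beta(x)}-1)c+\gamma(c^2+g(x))\bigr].
\end{equation}
We choose first $\gamma\in(0,\frac14)$ and then $A_0$ so small that $|e^\beta-1|\le\frac\gamma2$ and $\partial_c\psi_x>0$ everywhere. Finally, we define
$$
F(x,c)=(T_{c'}(x),c'),\qquad\text{where }c'=\psi_x(c).
$$
This is a composition of two $C^\infty$ diffeomorphisms, each isotopic to the identity with compact support. We extend it to $M$ by the identity.
\medskip

\noindent\emph{Step 5. Entropy.}
For $D\in\G_l$, the block $W_l(0)[D]$ extends to an infinite sequence all of whose subwords are admissible. Let $u$ be the common point of the cylinders of its prefixes. By Lemma \ref{read}, the $T$-orbit of $(-\frac12,u,0)$ reads this sequence. In $K$ it visits only points with $s\in[-\frac58,\frac{21}8]$, and in $Q$ only points with $s\in[\frac{27}8,\frac{29}8]$ and $p=0$. Also $b=1$ all along. So $g$ vanishes on this orbit, which is therefore an $F$-orbit at the level $c=0$. For distinct $D$, such orbits lie in different gates at some common time before $N_l$. By \eqref{growth}, the topological entropy of $F$ is at least $h$.
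\medskip

\noindent\emph{Step 6. Cutting an orbit into trips.}
Fix an aperiodic $y\in\Y$ and a smooth function $f:M\to[-1,1]$; it suffices to consider such functions. Let $z_t=F^tz$, $1\le t\le n$, be any piece of an orbit. From now on, $o(\cdot)$ refers to $n\to\infty$ and is uniform in $z$, and ``bounded'' means bounded by a constant depending only on $F$. We call an interval $I\subset[1,n]$ \emph{negligible} if $\sum_{t\in I}f(z_t)y_t=o(n)$. Intervals of length $o(n)$ are negligible. By Lemma \ref{abel}, so are intervals on which $z_t$ has bounded total variation.

We may assume that $z$ lies in the support of $F$, and write $z_t=(x_t,c_t)$. If $x_1\notin\Omega$, then $x_t$ is constant and $c_t$ is monotone, so $[1,n]$ is negligible. Assume that $x_t\in\Omega$ for all $t$. For $|c|\ge1$ the bracket in \eqref{psi} is at least $\frac\gamma2$. As the maps $\psi_x$ are increasing, the half-lines $c\ge-1$ and $c>1$ are forward invariant. So the times $t\le n$ with $|c_t|\le1$ form an interval $I_0$, possibly empty. Outside $I_0$, the sequence $c_t$ is nondecreasing and spends a bounded time in $[-2,2]$, so $x_t$ moves only a bounded number of times. Hence the complement of $I_0$ consists of at most two negligible intervals. Within $I_0$ we have
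\begin{equation}\label{rec}
x_{t+1}=Tx_t,\qquad c_{t+1}=e^{\beta_t}c_t+\gamma(c_t^2+g(x_t)),\qquad\text{where }\beta_t=\beta(x_t).
\end{equation}

A \emph{passage} is a maximal subinterval of $I_0$ on which $x_t\in K$. We claim that
\begin{enumerate}
\item[(N1)] every passage is negligible.
\end{enumerate}
During a passage, $u$ and $w$ are constant and $s$ is monotone. The value $g(x_t)$ is constant, except for at most two times. The sequence $\beta_t$ has a bounded number of intervals of monotonicity. Also, $c_t\ge0$ implies $c_{t+1}\ge0$. So the passage splits into a bounded number of intervals on which $g(x_t)$ is constant, $\beta_t$ is monotone and $c_t$ keeps its sign. There the differences $\Delta_t=c_{t+1}-c_t$ satisfy
$$
\Delta_{t+1}=\bigl(e^{\beta_t}+\gamma(c_t+c_{t+1})\bigr)\Delta_t+\bigl(e^{\beta_{t+1}}-e^{\beta_t}\bigr)c_{t+1}.
$$
The coefficient of $\Delta_t$ is positive and the last term has constant sign, so $\Delta_t$ changes sign at most once. Thus $z_t$ has bounded total variation on the passage, which proves (N1).

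Remove the passages containing an endpoint of $I_0$, and call the remaining interval $I_1$. Every passage in $I_1$ starts outside $T(K)$, that is, with $s<0$, and it reaches the far end of the corridor. So $v(u)>0$ during it. Together with the step which follows it, it lasts between $\Theta(v(u))+1$ and $\Theta(v(u))+3$ steps. Next we claim that
\begin{enumerate}
\item[(N2)] every string of consecutive passages in $I_1$, each followed by a visit to $Q_0\cup Q_1$, is negligible.
\end{enumerate}
Let $j$ be the length of the longest control cylinder containing the $u$-coordinate of the first passage. For the following passages this length is $j-1,j-2,\dots$. By \eqref{speed}, the first passage with its gate takes at least $m_{j-1}-1$ steps, so $m_{j-1}\le n+1$. The passages from the third on, with their gates, take at most $\sum_{i\le j-2}(m_i+1)$ steps. This sum is $o(n)$, because its ratio to $m_{j-1}$ tends to $0$ as $j\to\infty$. The first two passages are negligible by (N1), and (N2) follows.

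On $I_1$ put $\tilde c_t=c_te^{-A(x_t)}\in[-1,1]$. By \eqref{cob} and \eqref{rec},
\begin{equation}\label{mono}
\tilde c_t\text{ is nondecreasing, and }\ \tilde c_{t+1}\ge\tilde c_t+\gamma g(x_t)\ \text{ whenever }x_t\notin K.
\end{equation}
Put $\alpha=\frac16\min_{[4/3,5/3]}A_0$. Since $\log(N_{j-1}!)\le N_{j-1}\log N_{j-1}=N_j\cdot O(\frac{\log j}j)$, we can fix $j_1>k_0+2$ such that
\begin{equation}\label{j1}
2e^{-\alpha N_j}<\frac\gamma{2\,(N_{j-1})!}\qquad\text{for all }j\ge j_1.
\end{equation}
Call $t\in I_1$ \emph{bad} if $x_t\notin K$ and $g(x_t)\ge1/(2(N_{j_1-1})!)$. By \eqref{mono} the number of bad times is bounded. They cut $I_1$ into a bounded number of intervals. In each of them, by \eqref{fine} and because $T(Q)\subset K$, passages alternate with single visits to gates. From each such interval we discard everything up to and including the first visit to a gate, and everything after the last visit to a gate of a data letter. By (N1) and (N2) the discarded parts are negligible. What remains, if nonempty, is called a \emph{trip}.

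So far we have shown that $[1,n]$ is a disjoint union of a bounded number of trips and negligible intervals.
\medskip

\noindent\emph{Step 7. The structure of a trip.}
Consider a trip, and let $\omega=a_1a_2\dots$ list the gates it visits. The trip starts in $H$ with $u\in I_\omega$, and $\omega$ ends with a data letter. By Lemma \ref{read}, each letter takes exactly its duration. At the $i$th gate, $u$ lies in the cylinder of $a_ia_{i+1}\dots$. If it also lies in an admissible cylinder of length $L$, then all subwords of $\omega$ of length at most $L$ which start at $a_i$ are admissible. As the trip has no bad times, \eqref{fine} shows that $\omega$ is $N_{j_1-1}$-admissible. The next lemma is the heart of the proof.

\begin{lem}\label{boot}
Let $j\ge j_1$.
\begin{enumerate}
\item[(A)] If $i<i'$ and both $a_i$ and $a_{i'}$ have depth at least $j$, then $|\tilde c_t|\le e^{-\alpha N_j}$ between their passages, and $a_i\dots a_{i'-1}$ is $N_{j-1}$-admissible.
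\item[(B)] A subword of $\omega$ which ends with a data letter and has no run longer than $j$ has duration at most $3N_{j+2}$.
\end{enumerate}
\end{lem}
\begin{proof}
In the passage of a letter of depth at least $j$ we have $b=1$ and $v(u)\le6/N_j\le\frac13$. So at some integer time $s\in[\frac43,\frac53]$. At that time $A\ge\alpha N_j$, and since $|c_t|\le1$, we get $|\tilde c_t|\le e^{-\alpha N_j}$. By monotonicity this bound holds between any two such times. By \eqref{mono}, $\gamma g\le2e^{-\alpha N_j}$ at each of the gates number $i,\dots,i'-1$. Now \eqref{j1} and \eqref{fine} give (A).

We prove (B) by induction. For $j=j_1$ it follows from the last assertion of Lemma \ref{chain}, with $k=j-2$. Let $j>j_1$. By the inductive assumption we may suppose that the subword has a run of length $j$. Write it as $\omega_1\omega_2\Gamma\omega_3$, where $\Gamma$ is its last run of length $j$ and $\omega_2\Gamma$ begins with the first one. By induction, $\omega_1$ and $\omega_3$ have duration at most $3N_{j+1}$. By (A), $\omega_2$ is $N_{j-1}$-admissible, so Lemma \ref{chain} gives $\dur(\omega_2)\le2N_{j+2}$. The total is at most $6N_{j+1}+2N_{j+2}+N_j\le3N_{j+2}$.
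\end{proof}

Let $n$ be large, and define $l$ by
$$
N_{l+4}\le n<N_{l+5}.
$$
Then $N_{l+3}=o(n)$, and $\omega$ has no run longer than $l+4$. If it has no run of length at least $l+2$, the trip is negligible by (B). Otherwise write $\omega=\omega_1\omega_2\Gamma\omega_3$ as above, now using the first and the last run of length at least $l+2$. By (B) and (N2), the times of $\omega_1$, $\Gamma$ and $\omega_3$ are negligible. By (A), the word $\omega_2$ is $N_{l+1}$-admissible, so Lemma \ref{chain} applies to it with $k=l$. The end pieces $\omega'$ and $\omega''$ are negligible by (a) and (N2). We are left with a \emph{chain} $B_1\Gamma_1\cdots B_r$ of $l$-blocks, along which the phase and the true time differ by a constant, and $|\tilde c_t|\le e^{-\alpha N_{l+2}}$.

By (c), at most one $\Gamma_i$ has length $l+4$, because $n<N_{l+5}$. It is negligible by (N2), and we cut the chain there. For $l\le j\le l+3$, at most $2n/N_{j+1}$ of the $\Gamma_i$ have length $j$. So the remaining $\Gamma_i$ have total duration at most $8n/l^2=o(n)$.

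To summarize: apart from a bounded number of negligible intervals, $[1,n]$ consists of a bounded number of intervals $I$, each occupied by a chain whose $l$-blocks fill all but $o(n)$ of $I$.
\medskip

\noindent\emph{Step 8. The correlation.}
Fix $k\ge k_0$. For each $k$-block $B$ pick $x^B\in H$ with $u\in I_B$, and let $\Phi(B)_i$ be $f(T^ix^B,0)$ rounded to within $\frac1k$. This defines a $k$-test function. Let $n$ be so large that $l\ge l_k$ and that some $Y\in\Net_{k,n}$ satisfies $\sum_{t\le n}|y_t-Y_t|\le\frac nk$.

Let $I$ be one of the intervals from Step 7, and let $I'\subset I$ be the set of times covered by the $k$-components of its $l$-blocks. By (W4),
$$
\#(I\setminus I')\le\tfrac nk+o(n).
$$
If $t\in I'$ comes $i$ steps after the start of a component $B$ with phase $\tau$, and $0\le i<N_k$, put $\xi_t=\Phi(B)_i$ and $\bar\xi_t=\overline\Phi(\tau)_i$. We split $f(z_t)$ into the three terms $f(z_t)-\xi_t$, $\xi_t-\bar\xi_t$ and $\bar\xi_t$.

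All letters of a $k$-block have depth less than $k$, so on $I'$ we have $A(x_t)\le(\max A_0)/v_k$. Hence $c_t=\tilde c_te^{A(x_t)}=o(1)$ there. By Lemma \ref{read}, with $\mathrm{Lip}(f)$ a Lipschitz constant of $f$ on $\Omega\times[-1,1]$,
$$
\sum_{t\in I'}|f(z_t)-\xi_t|\le\bigl(\mathrm{Lip}(f)\,\epsilon_k+\tfrac1k+o(1)\bigr)n.
$$
Each $l$-block of the chain satisfies (R), with the constant $\frac9k$, for the subblock of $Y$ which occupies the same times. Therefore
$$
\Bigl|\sum_{t\in I'}(\xi_t-\bar\xi_t)y_t\Bigr|\le\Bigl|\sum_{t\in I'}(\xi_t-\bar\xi_t)Y_t\Bigr|+\frac{2n}k\le\frac{11n}k.
$$
Finally, phase and time differ by a constant along the whole chain. So by (W2), $\bar\xi_t$ is the restriction to $I'$ of a sequence with period $N_{k+5}$, bounded by $1$. By Lemma \ref{abel},
$$
\Bigl|\sum_{t\in I'}\bar\xi_ty_t\Bigr|\le\#(I\setminus I')+o(n).
$$
Adding these estimates over the bounded number of intervals, we get
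$$
\limsup_n\ \sup_{z\in M}\Bigl|\frac1n\sum_{t=1}^nf(F^tz)y_t\Bigr|\le\mathrm{const}\cdot\Bigl(\mathrm{Lip}(f)\,\epsilon_k+\frac{14}k\Bigr),
$$
where the constant depends only on $F$. Letting $k\to\infty$ shows that $F$ is uniformly uncorrelated to $y$.

For the inverse, note that $\sum_{t\le n}f(F^{-t}z)y_t=\sum_{t\le n}f(F^tz')y_{n+1-t}$, where $z'=F^{-n-1}z$. We used the block $(y_1,\dots,y_n)$ only through Lemma \ref{abel} and through its approximation by an element of $\Net_{k,n}$. Both properties survive reversal, so the same proof applies.
\end{proof}

We finish with the conservative example. Here we use Daboussi's theorem (see \cite{DD}): if $y$ is multiplicative with values in $\D$ and $\vartheta$ is irrational, then $\frac1n\sum_{t\le n}y_te^{2\pi it\vartheta}\to0$. If $y$ is also aperiodic, the same holds for rational $\vartheta$.

\begin{thm}\label{vol}
For every $h>0$ there is a volume preserving $C^\infty$ diffeomorphism of $\T^6$, with topological entropy at least $h$, which is uncorrelated to every aperiodic multiplicative function with values in $\D$.
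\end{thm}
\begin{proof}
By Lemma \ref{mult} we may apply Theorem \ref{main} to $M=\T^3$ and the family of all multiplicative functions. The resulting $F$ is isotopic to the identity, so its mapping torus is diffeomorphic to $\T^4$. Let $X$ be the suspension vector field on $\T^4$, and let $G$ be its time-one map. Each fiber of the mapping torus is $G$-invariant and carries a copy of $F$. So $G$ has entropy at least $h$, and $G^{\pm1}$ are uncorrelated to all the sequences in question.

We write points of $\T^6$ as $(\xi,w,c)\in\T^4\times(\R/4\Z)^2$. Choose smooth functions $\zeta_1,\dots,\zeta_4$ supported in $(-1,1)$ as follows: $\zeta_1'(0)=1$ and $\zeta_1'<1$ elsewhere; $\zeta_2(0)=1$ and $0\le\zeta_2<1$ elsewhere; $\zeta_3(w)=w$ and $\zeta_4=1$ near $0$. For $c\in[-1,1]$ define a vector field $Z$ by
\begin{align*}
\dot\xi&=\zeta_3'(w)\zeta_4(c)X(\xi),\\
\dot w&=\zeta_1(w)\zeta_2'(c)-\zeta_3(w)\zeta_4(c)\operatorname{div}X(\xi),\\
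\dot c&=1-\zeta_1'(w)\zeta_2(c).
\end{align*}
It has zero divergence and equals $\partial_c$ near $c=\pm1$. Extend it to $\T^6$ by requiring $\sigma_*Z=-Z$, where $\sigma(\xi,w,c)=(\xi,w,2-c)$. The result is smooth and divergence free. We have $\dot c>0$ except on the two invariant tori $(w,c)=(0,0)$ and $(w,c)=(0,2)$. Near these tori $\dot\xi=X(\xi)$ and $\dot\xi=-X(\xi)$, respectively. So the time-one map of $Z$ preserves volume and has entropy at least $h$.

Consider an orbit $z(t)$ of $Z$ and a continuous function $f$. If the orbit meets the fixed set $\{c=\pm1\}$ of $\sigma$ at two different times, then it is symmetric about both, hence periodic. Then $f(z(t))$ is a uniform limit of trigonometric polynomials in $t$, and Daboussi's theorem gives uncorrelation. Otherwise $c$ is eventually monotone within an interval of length $2$, so it converges. On the limit set of the orbit we then have $\dot c=0$, so the orbit tends to one of the two invariant tori, say $(w,c)=(0,c_*)$. From some moment on, $\dot\xi=\pm X(\xi)$ exactly. Thus $f(z(t))-f(G^{\pm t}\xi_*,0,c_*)\to0$ along the integers, for a suitable $\xi_*\in\T^4$, and uncorrelation follows from that of $G^{\pm1}$.
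\end{proof}

\end{document}
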